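\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assu}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}

\title{On the Critical Drift for Positive Recurrence\\ of Constrained Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
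Consider a diffusion with coefficients $b$ and $\sigma$ that is kept in a convex polyhedral cone $G\subset\R^k$ by pushing along directions $d_1,\dots,d_N$. Let $\C$ be the cone generated by the vectors $-d_i$. Atar, Budhiraja and Dupuis proved positive recurrence when the Skorokhod map is Lipschitz, $\sigma$ is bounded, and $b$ stays in $\C$ at a fixed distance from $\pa\C$. We show that it is enough to have
\[
\liminf_{|x|\to\infty}\Big(|x|\dist(b(x),\R^k\setminus\C)-\big(\tfrac14K\log K+K\big)|\sigma(x)|^2\Big)>0,
\]
where $K$ is the Lipschitz constant of the Skorokhod map. The order $1/|x|$ is optimal in every geometry, and the constant is optimal, as a function of $K$, up to $\frac32K$. If the drift makes a fixed angle with $\pa\C$, then a condition of the same order suffices without the Lipschitz property and with variable directions of constraint. An example shows that this restriction on the angle cannot be removed.
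\end{abstract}

\noindent{\em AMS subject classifications.} Primary 60J60; secondary 60J65, 60K25, 34D20.

\noindent{\em Key words.} Positive recurrence, Skorokhod problem, constrained diffusion, asymptotically zero drift, Lyapunov function.

\section{Introduction}

Diffusions constrained to a polyhedral cone are the heavy traffic approximations of queueing networks, and a basic question about such a model is whether it has a steady state. For constant coefficients this question has a large literature; see \cite{HW,DW,BDH} and the references there. For state dependent coefficients the general criterion is due to Atar, Budhiraja and Dupuis \cite{ABD}. Let $G\subset\R^k$ be the state space, let $d_1,\dots,d_N$ be the directions of constraint, and let $\Gamma$ be the Skorokhod map. The process solves
\begin{equation}\label{maineq}
X(t)=\Gamma\Big(x+\int_0^\cdot b(X(s))\,ds+\int_0^\cdot\sigma(X(s))\,dW(s)\Big)(t),
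\end{equation}
and the criterion involves the stability cone of Budhiraja and Dupuis \cite{BD},
\[
\C\doteq\Big\{-\sum_{i=1}^N\alpha_id_i:\ \alpha_i\ge0\Big\}.
\]
Suppose that $\Gamma$, $b$ and $\sigma$ are Lipschitz and that $\sigma$ is bounded and uniformly nondegenerate. Theorem 2.2 of \cite{ABD} says that $X$ is positive recurrent if, for large $|x|$, the vector $b(x)$ lies in $\C$ at distance at least $\delta>0$ from $\pa\C$.

Budhiraja and Lee \cite{BL} proved geometric ergodicity under the same hypotheses, and Atar and Budhiraja \cite{AB} treated processes with jumps. A recent survey is \cite{BB}. Piera and Mazumdar \cite{PM} used pathwise comparison to obtain an ergodicity condition for variable directions in an orthant. As far as we know, the fixed margin $\delta$ in the theorem of \cite{ABD} has not been relaxed. For unconstrained processes, on the other hand, the critical size of a restoring drift is known to be $1/|x|$ \cite{Lam,Ver}.

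In this paper we find the critical margin for constrained diffusions. Our main result, Theorem \ref{main}, replaces $\delta$ by a margin slightly larger than
\[
\big(\tfrac14K\log K+K\big)\frac{|\sigma(x)|^2}{|x|},
\]
where $K$ is the Lipschitz constant of $\Gamma$. The coefficients need only be locally Lipschitz, and $\sigma$ may be unbounded. Theorem \ref{sharp} shows that the order $1/|x|$ cannot be improved for any Skorokhod problem, and that the best constant depending only on $K$ is $\frac14K\log K+O(K)$.

We also ask whether the Lipschitz property is needed. Theorem \ref{general} removes it, and allows the variable directions left aside in \cite{ABD}, provided that the drift makes a fixed angle with the boundary of the stability cone. In particular, for bounded drifts the theorem of \cite{ABD} requires only uniqueness for the Skorokhod problem, together with the assumption that $\C$ contains no line. Theorem \ref{counter} shows that this fails for unbounded drifts, even with a fixed margin.

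As in \cite{DW,ABD}, the proofs start from the deterministic dynamics. The smooth Lyapunov functions of \cite{DW,AB} are built from velocities that lie strictly inside the stable region, and this leaves room for smoothing. We have no such room, because $b(x)$ may be large and almost tangent to $\pa\C$. Instead we extract from the Lipschitz property a convex body of the kind that Dupuis and Ishii \cite{DI} introduced as a sufficient condition for that property (Lemma \ref{body}). We then regularize the signed distance to this body by an infimal convolution whose kernel solves the heat equation. This produces a smooth Lyapunov function with exact boundary conditions and an asymptotically optimal Hessian bound (Theorem \ref{lyap}).

Section 2 states the results and Section 3 constructs the Lyapunov functions. Section 4 proves the stability theorems, and Section 5 gives the examples.

\section{Definitions and Formulation}

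Let $n_i$ and $d_i$, $1\le i\le N$, be unit vectors in $\R^k$ with $\inn{d_i}{n_i}>0$. We assume that
\[
G\doteq\{x:\inn{x}{n_i}\ge0\text{ for all }i\}
\]
has nonempty interior $G^\circ$. Put $F_i\doteq\{x\in G:\inn{x}{n_i}=0\}$ and $\In(x)\doteq\{i:x\in F_i\}$. Let $d(x)$ be the convex cone generated by $\{d_i:i\in\In(x)\}$, so that $\C=-d(0)$. For a closed convex cone $Q\ne\R^k$ we write
\[
\delta_Q(v)\doteq\dist(v,\R^k\setminus Q).
\]
Vectors carry the Euclidean norm, and $|\sigma|^2\doteq\tr(\sigma\sigma')$ for a matrix $\sigma$. Logarithms are natural. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{defn}
Let $\psi:[0,\infty)\to\R^k$ be c\`adl\`ag with $\psi(0)\in G$. A c\`adl\`ag pair $(\phi,\eta)$ solves the Skorokhod problem (SP) for $\psi$ if $\phi=\psi+\eta$ takes values in $G$, $\eta(0)=0$, the variation $|\eta|$ is finite on bounded intervals, and $(d\eta/d|\eta|)(t)\in d(\phi(t))$ for $d|\eta|$-a.e.\ $t$. When the solution is unique we write $\Gamma(\psi)\doteq\phi$.
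\end{defn}

\begin{assu}\label{regular}
The SP has a unique solution for every $\psi$, and
\[
\sup_{t\ge0}|\Gamma(\psi_1)(t)-\Gamma(\psi_2)(t)|\le K\sup_{t\ge0}|\psi_1(t)-\psi_2(t)|.
\]
\end{assu}

By stopping the inputs one gets the same bound on each interval $[0,T]$. Uniqueness also gives
\begin{equation}\label{zero}
\Gamma\Big(\int_0^\cdot v(s)\,ds\Big)\equiv0\qquad\text{for locally integrable }v:[0,\infty)\to\C.
\end{equation}

\begin{assu}\label{coef}
The maps $b:G\to\R^k$ and $\sigma:G\to\R^{k\times k}$ are locally Lipschitz, and $\sigma(x)$ is invertible for every $x$.
\end{assu}

Let $W$ be a standard $k$-dimensional Wiener process. Under these two conditions, truncation and Picard iteration (cf.\ \cite{DI,ABD}) give a unique strong Markov solution of (\ref{maineq}) up to an explosion time. Let $P_t$ be its transition function and $\tau_S\doteq\inf\{t:X(t)\in S\}$. Following \cite{ABD}, we call $X$ {\em positive recurrent} if $\E_x\tau_S<\infty$ for every $x\in G$ and every compact $S\subset G$ of positive Lebesgue measure.

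Our drift condition depends on a parameter $\kappa\ge0$.

\begin{assu}\label{drift}
$\displaystyle\liminf_{x\in G,\,|x|\to\infty}\big(|x|\,\delta_\C(b(x))-\kappa|\sigma(x)|^2\big)>0.$
\end{assu}

This condition forces $\C$ to have nonempty interior. Under the hypotheses of \cite{ABD} it holds for every $\kappa$. The following is our main theorem.

\begin{theorem}\label{main}
Assume Conditions \ref{regular} and \ref{coef}, and Condition \ref{drift} with
\[
\kappa=\kappa_K\doteq\tfrac14K\log K+K.
\]
Then $X$ does not explode and is positive recurrent, with $\E_x\tau_S\le C_S(1+|x|^2)$. It has a unique invariant probability measure $\mu$, and $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ for every $x$. Moreover:
\begin{itemize}
\item[(i)] If Condition \ref{drift} holds with $\kappa=\kappa_K+\frac14Kq$ for some $q>0$, then $\int|x|^q\,d\mu<\infty$ and $\|P_t(x,\cdot)-\mu\|_{TV}=o(t^{-q/2})$.
\item[(ii)] If $\sigma$ is bounded and $\delta_\C(b(x))\ge c|x|^{\beta-1}$ for large $|x|$, where $0<\beta\le1$, then for some $a>0$ we have $\int e^{a|x|^\beta}d\mu<\infty$ and $\|P_t(x,\cdot)-\mu\|_{TV}=O(\exp(-at^{\beta/(2-\beta)}))$.
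\end{itemize}
\end{theorem}

For globally Lipschitz, uniformly nondegenerate coefficients, the case $\beta=1$ of (ii) is due to \cite{BL}.

Consider an SP that satisfies Condition \ref{regular} and for which $\C$ has nonempty interior. Let $\kappa^*$ be the infimum of those $\kappa$ for which Conditions \ref{coef} and \ref{drift} imply positive recurrence. Let $\bar\kappa(K)$ be the supremum of $\kappa^*$ over all such SPs, in all dimensions, that satisfy Condition \ref{regular} with the constant $K$. We shall see that necessarily $K\ge2$.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Every such SP has $\kappa^*\ge\frac12$. Equality holds if $d_i=n_i$ for all $i$.
\item[(ii)] For every $K\ge2$,
\[
\tfrac14K\log K-\tfrac12K\ \le\ \bar\kappa(K)\ \le\ \tfrac14K\log K+K.
\]
\end{itemize}
\end{theorem}

We now drop Condition \ref{regular} and let $d_i(\cdot)$ be a measurable field of unit vectors on $F_i$. By a {\em solution} we mean a continuous adapted $G$-valued process, on some filtered space carrying a Wiener process $W$, such that
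\begin{equation}\label{geneq}
X(t)=x+\int_0^tb(X)\,ds+\int_0^t\sigma(X)\,dW+\sum_{i=1}^N\int_0^td_i(X)\,dY_i
\end{equation}
up to the explosion time. Here $Y_i$ is continuous, adapted and nondecreasing, starts at $0$, and increases only when $X\in F_i$. For constant directions satisfying Condition \ref{regular}, this is (\ref{maineq}).

The next condition concerns closed convex cones $Q,D_1,\dots,D_N$, which describe the allowed velocities and directions. Part (b) is a form of the weak stability of fluid models \cite{Chen}.

\begin{assu}\label{weak}
\begin{itemize}
\item[(a)] There is $\ell\in\R^k$ such that $\inn{\ell}{u}\ge|u|$ for all $u\in\bigcup_iD_i$.
\item[(b)] Let $z:[0,T]\to G$ be Lipschitz with $z(0)=0$. If $\dot z=v+g$ a.e., where $v$ and $g$ are bounded and measurable, $v(t)\in Q$ and $g(t)\in\sum_{i\in\In(z(t))}D_i$, then $z\equiv0$.
\end{itemize}
\end{assu}

When $Q=\C$ and $D_i=\R_+d_i$, part (a) says that $\C$ contains no line, and part (b) follows from uniqueness for the SP with Lipschitz inputs.

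\begin{theorem}\label{general}
Assume Condition \ref{weak} and let $\theta>0$. There are $\kappa<\infty$ and $\eps_0>0$ with the following property. Suppose that Condition \ref{coef} holds, that $\dist(d_i(x),D_i)\le\eps_0$ on $F_i$, that
\begin{equation}\label{angle}
\delta_Q(b(x))\ge\theta|b(x)|\qquad\text{for large }|x|,
\end{equation}
and that Condition \ref{drift} holds with $Q$ in place of $\C$. Then no solution of (\ref{geneq}) explodes, and every solution satisfies $\E\tau_S\le C_S(1+|x|^2)$ for every compact $S\subset G$ of positive measure. If a family of solutions, one for each $x$, forms a strong Markov process, then this process has a unique invariant probability measure, to which its laws converge in total variation.
\end{theorem}

\begin{remark}
Here is an example. Let $G=\R^2_+$, $F_i=\{x\in G:x_i=0\}$ and $0<\alpha\le\beta$. Let $D_1$ and $D_2$ be generated by the vectors $(1,-a)$ and $(a,1)$, respectively, for $a\in[\alpha,\beta]$. Put $Q=\{v:\alpha v_1+v_2\le0,\ v_1\le\beta v_2\}$. Part (a) of Condition \ref{weak} holds with $\ell$ a multiple of $(1,0)$. Part (b) holds because $\alpha z_1+z_2$ is nonincreasing. This is clear where $z_2>0$, while a.e.\ on $\{z_2=0<z_1\}$ we have $\dot z_2=0$ and hence $\dot z_1\le v_1-\beta v_2\le0$. Thus the directions may oscillate by a large amount. Already for $\alpha=\beta>1$, uniqueness for the SP fails for some continuous inputs, by a result of Mandelbaum (see \cite{BaBu}).
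\end{remark}

\begin{theorem}\label{counter}
There is an SP in $\R^3$ with $\C=-\R^3_+$ that has a unique solution for every continuous input, and a locally Lipschitz $b$ with $\inf_G\delta_\C(b(\cdot))>0$, such that for $\sigma=I$ every solution of (\ref{geneq}) almost surely explodes or tends to infinity.
\end{theorem}

Thus (\ref{angle}) cannot be omitted from Theorem \ref{general}, and unique solvability for continuous inputs cannot replace Condition \ref{regular} in Theorem \ref{main}.

\section{Lyapunov Functions for Constrained ODEs}

Until Theorem \ref{lyap2} we assume Condition \ref{regular} and that $\C$ has nonempty interior. We use the projection $\pi(y)\doteq\Gamma(y1_{[1,\infty)})(1)$ of \cite{DI,ABD}. It is the unique $x\in G$ such that $x-y\in d(x)$. The map $\pi$ is Lipschitz and positively homogeneous. It is the identity on $G$ and zero on $\C$, and $\pi(x-ad_i)=x$ for $x\in F_i$ and $a\ge0$. The SP for a step function is solved by applying $\pi$ after each jump.

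The first lemma is a converse to the geometric criterion of \cite{DI}, in the form that we need. The connection between that criterion and products of oblique projections is studied in \cite{DR,KV}.

\begin{lemma}\label{body}
There is a compact convex set $B$ such that
\begin{equation}\label{size}
\{|w|\le1\}\subset B\subset\{|w|\le K-1\}
\end{equation}
and the following holds. If $\nu$ is an outer normal to $B$ at $w$, $x\in G$ and $|x-w|<1$, then $\inn{\nu}{d_i}\ge0$ for all $i$, with equality for $i\in\In(x)$.
\end{lemma}

\begin{proof}
For $y\in\R^k$ and $|u|\le1$ let
\[
A_{y,u}(w)\doteq\pi(y+w+u)-\pi(y)-u.
\]
Let $B_0$ be the set of points obtained from $0$ by applying finitely many of these maps, and let $B$ be its closed convex hull.

Let $w_0=y_0=u_0=0$ and $w_j=A_{y_j,u_j}(w_{j-1})$ for $1\le j\le n$. Let $\psi$ and $\tilde\psi$ be the step functions that start at $0$ and have, at time $j$, the jumps $y_j-\pi(y_{j-1})$ and $y_j-\pi(y_{j-1})+u_j-u_{j-1}$, respectively. Then $|\tilde\psi-\psi|\le1$, and by induction
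\[
\Gamma(\psi)(j)=\pi(y_j),\qquad\Gamma(\tilde\psi)(j)=\pi(y_j)+w_j+u_j.
\]
Hence $|w_n+u_n|\le K$. If $y$ lies deep enough in $G$, then $A_{y,u}(w)=w$. Appending such a step shows that $|w+u|\le K$ for all $w\in B_0$ and $|u|\le1$, so $|w|\le K-1$. If $y$ lies deep enough in $\C$, then $A_{y,u}(0)=-u$. This proves (\ref{size}).

We claim that each $A_{y,u}$ maps $B$ into itself. If $\pi$ is differentiable at $y'$, then homogeneity gives
\[
\lim_{n\to\infty}A_{ny',u}(w)=D\pi(y')(w+u)-u.
\]
The right side is an affine function of $w$ that maps $B_0$ into $B$. It therefore maps $B$ into $B$. Fix $w\in B$ and $u$. By the theorems of Rademacher and Fubini, for almost every $y$,
\[
A_{y,u}(w)=\int_0^1\big[D\pi(y+s(w+u))(w+u)-u\big]\,ds\in B.
\]
The claim follows by continuity in $y$.

Now let $x$, $w$ and $\nu$ be as in the statement. Put $u=x-w$ and take $0<a<1-|u|$. For every $i$,
\[
w-ad_i=A_{-ad_i,\,u+ad_i}(w)\in B,
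\]
so $\inn{\nu}{d_i}\ge0$. For $i\in\In(x)$ we also have $w+ad_i=A_{0,\,u-ad_i}(w)\in B$, so $\inn{\nu}{d_i}\le0$.
\end{proof}

\begin{lemma}\label{pointed}
There is $\ell\in\R^k$ such that $\inn{\ell}{d_i}\ge1$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to show that $\C$ contains no line. Suppose that $\pm u\in\C$ and $u\ne0$. By (\ref{zero}), $\Gamma(fu)\equiv0$ for every piecewise linear real function $f$ with $f(0)=0$. By Condition \ref{regular} this extends to continuous $f$. Then $\eta=-fu$ has locally finite variation for every such $f$, which is absurd.
\end{proof}

The next theorem is the main step of the paper.

\begin{theorem}\label{lyap}
Let $p\ge2$ and $\kappa=\frac14K(\log K+p+2)$. There are positive functions $V\in C^\infty(\R^k\setminus\{0\})$ and $m\in C(\R^k\setminus\{0\})$, positively homogeneous of degrees $p$ and $p-2$, such that for $x\in G\setminus\{0\}$:
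\begin{itemize}
\item[(i)] $\inn{\nabla V(x)}{d_i}=0$ for $i\in\In(x)$;
\item[(ii)] $\inn{\nabla V(x)}{v}\le-m(x)\,|x|\,\delta_\C(v)$ for $v\in\C$;
\item[(iii)] $D^2V(x)\le2\kappa\,m(x)I$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\la\doteq\frac12(\log K+p+2)$. Then $2\kappa=\la K$. Also $K\ge2$ by (\ref{size}), so $\la>2$.

\medskip\noindent{\em Step 1. A smoothed signed distance.}
Let $h$ be the support function of $B$, and put
\[
\rho(y)\doteq\la+\max_{|\nu|=1}\{\inn{\nu}{y}-\la h(\nu)\}.
\]
Thus $\rho-\la$ is the signed distance to $\pa(\la B)$, negative inside. The function $\rho$ is convex and $1$-Lipschitz, and (\ref{size}) gives $|y|-\la(K-2)\le\rho(y)\le|y|$.

If $\rho$ is differentiable at $y'$, then $\nu=\nabla\rho(y')$ is the unique maximizing unit vector. It is an outer normal to $\la B$ at the point
\begin{equation}\label{foot}
w=y'-(\rho(y')-\la)\nu.
\end{equation}
Indeed, if $y'\notin\la B$, then $w$ is the nearest point of $\la B$. If $y'\in\la B$, then the ball of radius $\la-\rho(y')$ about $y'$ lies in $\la B$, so $w\in\la B$, and $\inn{\nu}{w}=\la h(\nu)$.

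Let $\bar\rho$ be the convolution of $\rho$ with a smooth even probability density supported in the ball of radius $1/30$. Then $\bar\rho$ is smooth and convex, $|\nabla\bar\rho|\le1$, and $\rho\le\bar\rho\le\rho+1/30$. Given $y$ and $z$, write $t=\bar\rho(y)$ and $r=|z-y|$. We always have
\begin{equation}\label{zbound}
|z|\le t+r+\la(K-2).
\end{equation}
We claim that if $z\in G$ and
\begin{equation}\label{window}
t-r>0.1,\qquad t+r<2\la-0.1,
\end{equation}
then
\begin{equation}\label{good}
\inn{\nabla\bar\rho(y)}{d_i}=0\ \text{ for }i\in\In(z),\qquad
\inn{\nabla\bar\rho(y)}{v}\le-\delta_\C(v)\ \text{ for }v\in\C.
\end{equation}
Let $y'$ be a point of differentiability of $\rho$ with $|y'-y|\le1/30$, and take $\nu$ and $w$ as in (\ref{foot}). Since $|\rho(y')-t|\le2/30$, (\ref{window}) gives
\[
|z-w|\le r+|t-\la|+0.1<\la.
\]
Lemma \ref{body} applies to $z/\la$ and $w/\la$. It shows that $\inn{\nu}{d_i}=0$ for $i\in\In(z)$ and that $\inn{\nu}{\cdot}\le0$ on $\C$. For $v\in\C$ we have $v+\delta_\C(v)\nu\in\C$, and hence $\inn{\nu}{v}\le-\delta_\C(v)$. Averaging over $y'$ proves (\ref{good}).

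\medskip\noindent{\em Step 2. Definition of $V$.}
Let $c_0\doteq20\la K/p$ and
\[
\Psi(t,r)\doteq c_0+e^t\cosh r+8e^{t/4}\cosh(r/2).
\]
For $r\ge0$ we have
\begin{equation}\label{heat}
\Psi_{rr}=\Psi_t>0,\qquad 0\le\Psi_r\le r\Psi_t.
\end{equation}
The second bound holds because $\Psi_r(t,0)=0$ and $\Psi_{rr}$ increases with $r$. Define
\[
J(z,y)\doteq\Psi(\bar\rho(y),|z-y|),\qquad
\Phi(z)\doteq\min_yJ(z,y),\qquad
V(x)\doteq\min_{s>0}s^{-p}\Phi(sx).
\]
The function $u\mapsto\log\cosh|u|$ is smooth and has positive definite Hessian. Hence $J$ is smooth and has positive definite Hessian in $y$. It is jointly log-convex, being a sum of log-convex functions, and it tends to infinity with $|y|$. So the minimizer $y(z)$ is unique and depends smoothly on $z$, and $\Phi$ is smooth and log-convex. By (\ref{zbound}), $\Phi(z)\ge\frac12e^{|z|-\la(K-2)}$.

For $x\ne0$ put $f(s)=\log\Phi(sx)$. The function $sf'(s)$ vanishes at $0$ and tends to infinity. Its derivative $f'+sf''$ is positive wherever the function itself is positive. Thus $sf'(s)=p$ has exactly one positive root. This root is smooth in $x$ and is the minimizer in the definition of $V$. It follows that $V$ is smooth, positive and homogeneous of degree $p$. The set
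\[
\Sigma\doteq\{z:\inn{\nabla\Phi(z)}{z}=p\Phi(z)\}
\]
meets each ray from the origin exactly once, and $V=\Phi$ on $\Sigma$.

Fix $z\in\Sigma$, and let $y=y(z)$, $t=\bar\rho(y)$ and $r=|z-y|$. We have $V\le\Phi\le J(\cdot,y)$, with equality at $z$. Since $\nabla\Phi(z)\ne0$, this forces $r>0$. Using also $\nabla_yJ(z,y)=0$, we get
\begin{equation}\label{grad}
\nabla V(z)=\nabla\Phi(z)=\Psi_r\,\frac{z-y}{r}=\Psi_t\,\nabla\bar\rho(y).
\end{equation}
The eigenvalues of the Hessian of $J(\cdot,y)$ at $z$ are among $\Psi_{rr}$ and $\Psi_r/r$. Hence, by (\ref{heat}),
\begin{equation}\label{hess}
D^2V(z)\le\Psi_t\,I.
\end{equation}

\medskip\noindent{\em Step 3. Verification of (\ref{window}) for $z\in\Sigma$.}
By (\ref{grad}), $\Psi_r\le\Psi_t$. Since
\[
\Psi_r-\Psi_t=-e^{t-r}+e^{t/4}(e^{r/2}-3e^{-r/2}),
\]
this says that $e^r-3\le e^{3t/4-r/2}$. Suppose that $t-r\le0.1$. Then $e^{3r/4}-3e^{-r/4}\le e^{0.075}<1.1$. The left side increases with $r$ and exceeds $1.3$ at $r=1.6$. So $r<1.6$ and $t<1.7$. Therefore
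\[
\Psi_t\le e^{1.7}\cosh1.6+2e^{0.425}\cosh0.8<19,
\]
and $|z|\le\la K$ by (\ref{zbound}). This gives the contradiction
\[
20\la K=pc_0<p\Phi(z)=\inn{\nabla\Phi(z)}{z}\le19\la K.
\]

For the second inequality in (\ref{window}), convexity gives $\inn{\nabla\bar\rho(y)}{y}\ge t-\bar\rho(0)\ge t-0.05$. Writing $z=y+(z-y)$ and using (\ref{grad}), we obtain
\[
p\Psi\ge(t-0.05)\Psi_t+r\Psi_r.
\]
Now $\Psi=c_0+\sum_{j=1}^4a_je^{l_j}$, where the pairs $(a_j,l_j)$ are $(\frac12,t\pm r)$ and $(4,\frac t4\pm\frac r2)$. Hence
\[
pc_0\ge\sum_{j=1}^4a_je^{l_j}(l_j-p-0.05).
\]
For every real $l$ we have $e^l(l-p-0.05)\ge-e^{p-0.95}\ge-3e^{p-2}$. We apply this to the three terms other than the one with exponent $t+r$. If $t+r\ge2\la-0.1=\log K+p+1.9$, then, since $e^{3.9}>48$,
\[
pc_0\ge e^{p-2}\big[24K(\log K+1.85)-25.5\big].
\]
On the other hand, $pc_0=10K(\log K+p+2)\le10e^{p-2}K(\log K+4)$. Together these give $14K\log K+4.4K\le25.5$, which is false for $K\ge2$. Thus (\ref{window}) holds.

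\medskip\noindent{\em Step 4. Conclusion.}
Put $m(z)\doteq\Psi_t/|z|$ on $\Sigma$, and extend $m$ by homogeneity of degree $p-2$. For $z\in\Sigma\cap G$, (i) and (ii) follow from (\ref{good}) and (\ref{grad}). By (\ref{zbound}) and (\ref{window}), $|z|\le\la K=2\kappa$, so (iii) follows from (\ref{hess}). Homogeneity extends all three statements to $G\setminus\{0\}$.
\end{proof}

We now leave Condition \ref{regular} aside. The next proof adapts the rescaling of trajectories used in Theorem 3.2 of \cite{ABD}. The integration over dilations at the end is Rosier's device \cite{Ros}.

\begin{theorem}\label{lyap2}
Assume Condition \ref{weak}, let $\theta>0$, and put $Q_\theta\doteq\{v:\delta_Q(v)\ge\theta|v|\}$. There are $\eps\in(0,1)$ and a positive $V\in C^\infty(\R^k\setminus\{0\})$, homogeneous of degree $2$, such that
\begin{equation}\label{strict}
\inn{\nabla V(x)}{u}\le-\eps|u|\,|\nabla V(x)|\qquad\text{for }x\in G\setminus\{0\},\quad u\in Q_\theta\cup\bigcup_{i\in\In(x)}D_i.
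\end{equation}
\end{theorem}

\begin{proof}
By (b), $Q\ne\R^k$. Since $\delta_Q$ is concave on $Q$, the set $Q_\theta$ is a closed convex cone. Choose a unit vector $\ell'$ with $\inn{\ell'}{\cdot}\ge0$ on $Q$. Then $\inn{\ell'}{v}\ge\delta_Q(v)\ge\theta|v|$ on $Q_\theta$.

Call a finite polygonal path an {\em $\eps$-path} if it starts in $\{|z|<\eps\}$ and each of its closed segments has velocity $u+\xi$, where $|u|=1$, $|\xi|\le\eps$, and one of the following holds:
\begin{itemize}
\item $u\in Q_\theta$ and the segment lies in $\{\dist(\cdot,G)<\eps\}$;
\item for some $i$, $u\in D_i$ and the segment lies in $\{\dist(\cdot,F_i)<\eps\}$.
\end{itemize}
We claim that for small $\eps$ no $\eps$-path reaches the unit sphere.

Otherwise there are $\eps_n\downarrow0$ and $\eps_n$-paths $z_n$ on $[-T_n,0]$ with $|z_n|\le1=|z_n(0)|$. Write $\dot z_n=v_n+\sum_ig_{n,i}+\xi_n$, where at each time one of the vectors $v_n\in Q_\theta$, $g_{n,i}\in D_i$ has length one and the others vanish. Pass to a subsequence along which $T_n\to T\in(0,\infty]$, $z_n\to z$ locally uniformly on $(-T,0]$, and $v_n\to v$ and $g_{n,i}\to g_i$ weakly in $L^2_{\rm loc}$. Then $z$ takes values in $G$ and $|z|\le1=|z(0)|$. Almost everywhere, $v\in Q_\theta$, $g_i\in D_i$, and $g_i=0$ on $\{z\notin F_i\}$. With $g=\sum_ig_i$ we have
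\begin{equation}\label{limit}
\dot z=v+g,\qquad\theta^{-1}\inn{\ell'}{v}+\inn{\ell}{g}\ge1.
\end{equation}
If $T<\infty$, then $z(-T+)=0$, which contradicts (b). Suppose that $T=\infty$. Substituting $g=\dot z-v$ in (\ref{limit}) and integrating gives
\[
(\theta^{-1}+|\ell|)\int_t^0|v|\ge|t|-2|\ell|.
\]
Thus $a(t)\doteq\exp(-\theta\int_t^0|v|)$ decays exponentially as $t\to-\infty$. The new time $s=\int_{-\infty}^ta$ runs over a bounded interval. In this time the path $az$ goes from $0$ to $z(0)\ne0$ with velocity $(v+\theta|v|z)+g$. Since $v+\theta|v|z\in Q$ and $\In(az)=\In(z)$, this again contradicts (b). The claim is proved.

Fix such an $\eps<1$, and let $O$ be the set of points reached by $\eps$-paths, including their possible starting points. It is open, because a small translate of an $\eps$-path is an $\eps$-path. Also $\{|z|<\eps\}\subset O\subset\{|z|<1\}$. Let $\chi$ be a smooth probability density supported in $\{|z|\le\eps/2\}$, and put $f=1-1_O*\chi$. Then $f$ is smooth, $0\le f\le1$, $f=0$ near $0$, and $f=1$ on $\{|z|\ge2\}$.

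Let $x$ and $u$ be as in (\ref{strict}), with $|u|=1$. Let $|\xi|\le\eps$, $|y|\le\eps/2$ and $0<s<\eps/4$. If $x-y\in O$, then appending a segment shows that $x-y+s(u+\xi)\in O$. Hence $\inn{\nabla f(x)}{u+\xi}\le0$. Since $G$ and the $F_i$ are cones, the same inequality holds for
\[
V(x)\doteq\int_0^\infty f(x/s)\,s\,ds.
\]
This function is smooth and positive away from $0$, and homogeneous of degree $2$. Maximizing over $\xi$ gives (\ref{strict}).
\end{proof}

\section{Stability of Constrained Diffusion Processes}

Let $\cL U\doteq\inn{b}{\nabla U}+\frac12\tr(\sigma\sigma'D^2U)$. The following lemma applies to every solution of (\ref{geneq}) and does not use the Markov property.

\begin{lemma}\label{foster}
Assume Condition \ref{coef}, and that there is $\ell$ with $\inn{\ell}{d_i(x)}\ge1$ for all $i$ and $x\in F_i$. Let $U\ge1$ be a $C^2$ function that tends to infinity with $|x|$ and satisfies, for some $R$,
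\begin{equation}\label{fl}
\inn{\nabla U}{d_i}\le0\ \text{ on }F_i,\qquad \cL U\le-c+C1_{\{|x|\le R\}}\ \text{ on }G.
\end{equation}
Then no solution explodes, and the following hold.
\begin{itemize}
\item[(i)] For each $R_1<\infty$ and compact $H\subset G^\circ$ there is $c_1>0$ such that $P(X(2)\in E)\ge c_1\Leb(E\cap H)$ for all Borel sets $E$, whenever $|x|\le R_1$.
\item[(ii)] $\E\tau_S\le C_SU(x)$ for each compact $S\subset G$ of positive measure.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta_r\doteq\inf\{t:|X(t)|\ge r\}$ and $T_0\doteq\inf\{t:|X(t)|\le R\}$. It\^o's formula and (\ref{fl}) give
\begin{equation}\label{basic}
\E U(X(t\wedge\zeta_r))\le U(x)+Ct,\qquad c\,\E(T_0\wedge\zeta_r)\le U(x).
\end{equation}
The first bound excludes explosion. Letting $r\to\infty$, we get $\E U(X(t))\le U(x)+Ct$ and $c\,\E T_0\le U(x)$.

(i) By (\ref{basic}) there is $r>R_1$ such that $P(\zeta_r\le1)\le\frac12$ whenever $|x|\le R_1$. Put $\zeta=1\wedge\zeta_r$, so that $\E\zeta\ge\frac12$. Taking the inner product of (\ref{geneq}) with $\ell$ gives $\E\sum_iY_i(\zeta)\le C$.

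For $a>0$ choose a convex $f\in C^2[0,\infty)$ with $f(0)=0$, $0\le f'\le2a$, and $f''=1$ on $[0,a]$. Apply It\^o's formula to $f(\inn{X}{n_i})$ on $[0,\zeta]$. Each term other than the second order term has expectation $O(a)$, and $|\sigma'n_i|$ is bounded below on $G\cap\{|y|\le r\}$. Hence
\[
\E\int_0^\zeta1_{\{\inn{X(t)}{n_i}\le a\}}\,dt\le Ca,
\]
with $C$ independent of $a$. Fix $a$ with $NCa\le\frac14$. Then with probability at least $\frac14$ the process visits the compact set
\[
D\doteq\{y:|y|\le r,\ \inn{y}{n_i}\ge a\text{ for all }i\}
\]
by time $1$.

Choose a bounded convex open set $O\supset D\cup H$ with closure in $G^\circ$. From its first visit to $D$ until it leaves $O$, the process $X$ is the unique solution of an unconstrained equation with Lipschitz, uniformly elliptic coefficients. The transition density of such a diffusion, killed on leaving $O$, is bounded below on compact subsets of $(0,\infty)\times O\times O$ \cite{Aro}. Applying this on $[1,2]\times D\times H$ proves (i).

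(ii) A solution restarted at a finite stopping time is again a solution, and the preceding estimates hold conditionally on the past. Choose $H$ with $\Leb(S\cap H)>0$, and let $T_{j+1}\doteq\inf\{t\ge T_j+2:|X(t)|\le R\}$. Given the past at $T_j$, the mean of $T_{j+1}-T_j$ is at most a constant $M$. By (i), the conditional probability that $X(T_j+2)\in S$ is at least a constant $\alpha>0$. Therefore
\[
\E\tau_S\le\E T_0+M\sum_{j\ge0}(1-\alpha)^j\le C_SU(x).\qedhere
\]
\end{proof}

Suppose that the solutions in Lemma \ref{foster} form a strong Markov process. By (i), compact sets are petite and the skeleton chain $X(2n)$ is irreducible. We use the following known consequences.

\begin{itemize}
\item[(E1)] The petite set $G\cap\{|x|\le R\}$ is reached from every point and has bounded mean delayed return times. Hence the process is positive Harris recurrent. It has a unique invariant probability measure $\mu$, and $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ for every $x$ \cite{MT}.
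\item[(E2)] Suppose also that $\cL U\le-\varphi(U)$ outside a bounded set, where $\varphi$ is positive, increasing, concave and differentiable. Then $\int\varphi(U)\,d\mu<\infty$. If $\varphi'(\infty)=0$, then $\varphi(H_\varphi^{-1}(t))\,\|P_t(x,\cdot)-\mu\|_{TV}\to0$, where $H_\varphi(u)=\int_1^uds/\varphi(s)$ \cite[Section 3]{DFG}. If $\varphi(u)=cu$, the convergence is exponential \cite{MT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Take $V$ from Theorem \ref{lyap} with $p=2+q$, where $q=0$ except in the proof of (i). The constant of that theorem is then $\kappa=\kappa_K+\frac14Kq$. For large $|x|$, Condition \ref{drift} gives $b(x)\in\C$ and
\begin{equation}\label{LV}
\cL V(x)\le-m(x)\big(|x|\,\delta_\C(b(x))-\kappa|\sigma(x)|^2\big)\le-c|x|^q.
\end{equation}
Let $U=f(V)$, where $f\ge1$ is smooth and nondecreasing, constant near $0$, and equal to the identity for large arguments. Then $U$ is smooth on $\R^k$ and satisfies (\ref{fl}). Lemmas \ref{pointed} and \ref{foster} and (E1) give the first assertions. Part (i) follows from (\ref{LV}) and (E2) with $\varphi(u)=cu^{q/(q+2)}$.

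For (ii), take instead $f(s)=\exp(as^{\beta/2})$ for large $s$. The first inequality in (\ref{LV}) gives $\cL V\le-c|x|^\beta$, and $|\sigma'\nabla V|\le C|x|$. Hence for large $|x|$,
\[
\cL U=f'(V)\cL V+\tfrac12f''(V)|\sigma'\nabla V|^2\le(-ca+Ca^2)|x|^{2\beta-2}U,
\]
with $c$ and $C$ independent of $a$. For small $a$, (E2) applies with a function $\varphi$ that equals $cu(\log u)^{2-2/\beta}$ for large $u$. Then $H_\varphi(u)$ is of order $(\log u)^{(2-\beta)/\beta}$, and (ii) follows after decreasing $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $V$ and $\eps$ from Theorem \ref{lyap2}, and put $\eps_0=\eps/(2+2|\ell|)$. For $x\in F_i$ let $u$ be the point of $D_i$ nearest to $d_i(x)$. Then $|u|\ge1-\eps_0\ge\frac12$. Therefore $\inn{\ell}{d_i(x)}\ge1-\eps_0-|\ell|\eps_0\ge\frac12$ and, for $x\neq0$,
\[
\inn{\nabla V(x)}{d_i(x)}\le(-\eps|u|+\eps_0)|\nabla V(x)|\le0.
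\]
By homogeneity, $|\nabla V(x)|\ge2V(x)/|x|\ge c|x|$ and $D^2V$ is bounded. Also $|v|\ge\delta_Q(v)$ for every $v$. So (\ref{angle}) and (\ref{strict}) give, for large $|x|$,
\[
\cL V(x)\le-c_2|x|\,\delta_Q(b(x))+C_2|\sigma(x)|^2,
\]
where $c_2,C_2>0$ depend only on $V$ and $\eps$. Put $\kappa=C_2/c_2$, and cut off $V$ near the origin as in the preceding proof. Lemma \ref{foster}, with $2\ell$ in place of $\ell$, and (E1) complete the proof.
\end{proof}

\section{Instability of Constrained Diffusion Processes}

\begin{lemma}\label{null}
Assume Condition \ref{regular}. Let $\sigma$ be constant, and let $b$ be Lipschitz with values in $\C$. Let $U$ be continuous on $G$, with $|U(x)|\le C(1+|x|^2)$ and $\sup_GU=\infty$. Put $\tau=\inf\{t:|X(t)|\le2\}$. If $U(X(t\wedge\tau))$ is a local submartingale for every starting point, then $X$ is not positive recurrent.
\end{lemma}

\begin{proof}
By (\ref{zero}) and Condition \ref{regular},
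\[
\sup_{s\le t}|X(s)|\le K\big(|x|+\sup_{s\le t}|\sigma W(s)|\big).
\]
If $\E_x\tau<\infty$, Doob's inequality gives $\E_x\sup_{s\le\tau}|X(s)|^2<\infty$. The local submartingale is then dominated by an integrable variable, so
\[
U(x)\le\E_xU(X(\tau))\le\max\{U(y):y\in G,\ |y|\le2\}.
\]
This cannot hold for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $x_0\in G\setminus\{0\}$. Since $\pi(x_0)\ne0$, we have $x_0\notin\C$. So some facet of $\C$ has an outer unit normal $\nu$ with $\inn{\nu}{x_0}>0$. Note that $\inn{\nu}{d_i}\ge0$ for all $i$. Adding to $-\nu$ a large multiple of a relative interior point of this facet, we obtain $v\in\C$ with $\delta_\C(v)=1=-\inn{\nu}{v}$. Put
\[
b(x)=\frac{v}{2\max(|x|,1)},\qquad\sigma=\nu\nu'+\eps(I-\nu\nu'),\qquad U(x)=(\inn{\nu}{x}^+)^2.
\]
Given $\kappa<\frac12$, Condition \ref{drift} holds for small $\eps>0$. In the It\^o--Tanaka formula for $U(X)$ the boundary terms are nondecreasing, and the drift is
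\[
1_{\{\inn{\nu}{X}>0\}}\Big(1-\frac{\inn{\nu}{X}}{\max(|X|,1)}\Big)\ge0.
\]
Lemma \ref{null} gives $\kappa^*\ge\frac12$.

If $d_i=n_i$ for all $i$, then $\inn{x}{\cdot}\le0$ on $\C$ for each $x\in G$. Hence $\inn{x}{v}\le-|x|\delta_\C(v)$ for $v\in\C$. So the conclusions of Theorem \ref{lyap} hold with $V=|x|^2$, $m=2$ and $\kappa=\frac12$, and the proof of Theorem \ref{main} gives $\kappa^*\le\frac12$.

(ii) The upper bound is Theorem \ref{main}. For $2\le K\le4$ the lower bound is negative, and the half line is an admissible SP. Let $K>4$ and $L=(K-2)/2>1$. Consider the wedge
\[
G=\{x\in\R^2:0\le Lx_2\le x_1\},
\]
with direction $(0,1)$ on the face $x_2=0$ and direction $(1,0)$ on the face $x_1=Lx_2$. Then $\C=-\R^2_+$. The SP reduces to two successive one-dimensional problems, and its unique solution is
\[
\eta_2(t)=\sup_{s\le t}(-\psi_2(s))^+,\qquad
\eta_1(t)=\sup_{s\le t}\big(L\psi_2(s)+L\eta_2(s)-\psi_1(s)\big)^+.
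\]
Hence the Lipschitz constant of $\Gamma$ is at most
\[
1+\big(1+(L+\sqrt{1+L^2})^2\big)^{1/2}\le1+\sqrt{4L^2+3}\le2L+2=K.
\]

Let $a=\log L$, and put
\[
b(x)=-\frac{aL}{2\max(x_1,1)}\,(1,1),\qquad\sigma=\begin{pmatrix}\eps&0\\0&1\end{pmatrix}.
\]
Given $\kappa<\frac12aL$, Condition \ref{drift} holds for small $\eps>0$. Let $U(x)=x_1^2f(u)$, where $u=Lx_2/x_1\in[0,1]$ and
\[
f(1)=1,\qquad f'(u)=\frac{2(L^u-1)}{L-1}.
\]
Then $\pa_2U=Lx_1f'$ vanishes at $u=0$, and $\pa_1U=x_1(2f-uf')$ vanishes at $u=1$. Also $f\le1$, $f'\ge0$, $f''-af'=2a/(L-1)$, and $\pa_{11}U$ is bounded. For $|x|\ge2$ we have $x_1\ge1$, and so
\[
\cL U=\frac{L^2}2(f''-af')-\frac{aL}2(2f-uf')+\frac{\eps^2}2\pa_{11}U\ge\frac{aL}{L-1}-C\eps^2.
\]
This is positive for small $\eps$. Lemma \ref{null} gives $\kappa^*\ge\frac12L\log L=\frac14g(K-2)$, where $g(s)=s\log(s/2)$. Since $g$ is convex and $g'(K)\le K/2$,
\[
g(K-2)\ge g(K)-K\ge K\log K-2K.\qedhere
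\]
\end{proof}

The last example uses the borderline member of a family of cyclic reflection matrices whose fluid paths spiral along the boundary; see \cite{BEK,BDH}.

\begin{proof}[Proof of Theorem \ref{counter}]
Take indices modulo $3$. Let $G=\{x:x_i+x_{i-1}\ge0\text{ for all }i\}$, and on $F_i=\{x\in G:x_i+x_{i-1}=0\}$ let $d_i$ be the $i$th coordinate vector. In the coordinates $x_i+x_{i-1}$ this is an orthant whose reflection matrix is nonnegative with unit diagonal, and hence completely-$\mathcal S$. Therefore the SP has a solution for every continuous input \cite{BEK}, and the driftless constrained Brownian motion exists \cite{TW}. Girsanov's theorem then provides local solutions of (\ref{geneq}) for $\sigma=I$ and locally bounded $b$.

\medskip\noindent{\em Uniqueness for the SP.}
Let $(\phi,\eta)$ and $(\tilde\phi,\tilde\eta)$ be two solutions for a continuous $\psi$, and put $u=\eta-\tilde\eta$. Both satisfy
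\[
\eta_i(t)=\sup_{s\le t}\big(-\psi_i(s)-\psi_{i-1}(s)-\eta_{i-1}(s)\big)^+.
\]
This formula shows that they are continuous and that $\sup_{s\le t}|u_i(s)|\le\sup_{s\le t}|u_{i-1}(s)|$. So $m(t)\doteq\sup_{s\le t}|u_i(s)|$ does not depend on $i$.

Suppose that $m(t)>0$. If $|u_i(t)|<m(t)$ for some $i$, then $m$ is constant just after $t$. Otherwise two consecutive coordinates of $u(t)$ have the same sign, and we may assume that $u_i(t)=u_{i-1}(t)=m(t)$. Then $\phi\notin F_i$ near $t$, so $u_i$ is nonincreasing there. Again $m$ is constant just after $t$. Since $m$ is continuous and $m(0)=0$, it follows that $m\equiv0$.

\medskip\noindent{\em A test function.}
Let $\xi,h:\R\to[0,1]$ be smooth and nondecreasing, and zero on $(-\infty,0]$, with $\xi(a)=1$ and $h(a)=1-e^{-a/10}$ for $a\ge1$. For a small $\beta>0$ put
\[
U_0(x)=\log\sum_ie^{x_i},\qquad U(x)=U_0(x)+\beta\sum_i\xi(x_i-x_{i-1})\,h(x_i-x_{i+1}).
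\]
Let $p_i=\pa_iU_0=e^{x_i}/\sum_je^{x_j}$. The first and second derivatives of $U$ are bounded, and $\sum_i\pa_iU=1$. The $i$th term of the last sum in the definition of $U$ vanishes, with all its derivatives, unless $x_i$ is the strictly largest coordinate.

On $F_1$ we have $x_2\ge|x_1|=|x_3|$, so
\[
\pa_1U=p_1-\beta\xi'(x_2-x_1)h(x_2-x_3).
\]
The second term vanishes unless $x_2-x_1\le1$, and in that case $p_1\ge1/(3e)$. By cyclic symmetry, for small $\beta$,
\begin{equation}\label{bdry}
\pa_iU\ge0\quad\text{on }F_i.
\end{equation}

We claim that for small $\beta$ there is $c_3>0$ such that at every point
\begin{equation}\label{alt}
\Delta U\ge c_3\quad\text{or}\quad\min_i\pa_iU<0.
\end{equation}
We may assume that $x_3$ is a largest coordinate. Then $\Delta U_0=2\sum_{i<j}p_ip_j\ge\frac23(p_1+p_2)$. If $x_3-\max(x_1,x_2)\le1$, this gives $\Delta U\ge2/(9e)-C\beta$. Otherwise $U=U_0+\beta h(a)$ near $x$, where $a=x_3-x_1>1$. Thus
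\[
\pa_1U=p_1-\beta h'(a),\qquad\Delta U\ge\tfrac23p_1-\tfrac15\beta h'(a).
\]
If $\pa_1U\ge0$, then $\frac{\beta}{10}e^{-a/10}\le p_1\le e^{-a}$, so $a$ is at most a constant $a_0$ depending only on $\beta$. In that case $\Delta U\ge\frac7{15}p_1\ge\frac7{45}e^{-a_0}$. This proves (\ref{alt}).

\medskip\noindent{\em The drift.}
For a smooth $M\ge0$ put $b_i(x)=-c_3/8-M(x)(\pa_iU(x))^-$. Then $b$ is locally Lipschitz, $\delta_\C(b)\ge c_3/8$, and
\[
\cL U=\tfrac12\Delta U-\tfrac18c_3+M\sum_i\big((\pa_iU)^-\big)^2.
\]
By (\ref{alt}), the last sum is positive on the closed set $\{\Delta U\le c_3/2\}$. If $M$ is large enough and grows fast enough, it follows that $\cL U\ge c_3/8$ everywhere. By (\ref{bdry}) and It\^o's formula, up to the explosion time,
\[
U(X(t))\ge U(x)+\tfrac18c_3t+\int_0^t\inn{\nabla U(X)}{dW}.
\]
Since $\nabla U$ is bounded, the right side tends to infinity almost surely on the event that there is no explosion.
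\end{proof}

\begin{remark}
We have not determined the $O(K)$ term in $\bar\kappa(K)$, nor the exact value of $\kappa^*$ for a general oblique SP. Theorem \ref{general} applies to all solutions of (\ref{geneq}) but does not assert that one exists. The drift in Theorem \ref{counter} is only locally Lipschitz. So we leave open whether uniqueness for the SP suffices in the theorem of \cite{ABD} for unbounded, globally Lipschitz drifts that violate (\ref{angle}).
\end{remark}

\end{document}
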